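# A short proof of the regularity theorem for integral Menger curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kolasiński proved that a compact fine or admissible $m$-dimensional set in $\mathbb R^n$ with finite integral Menger curvature $\mathcal E_p$, $p>m(m+2)$, is a $C^{1,\alpha}$ manifold with $\alpha=1-m(m+2)/p$. The size and Hölder norm of its graph patches are controlled by the energy alone. We give a short, elementary proof of the full theorem, including the uniform lower Ahlfors bound. It rests on one condition: every small ball carries a definite amount of mass away from every half-plane whose edge passes through its centre. This condition yields the optimal exponent directly, and its constant improves itself to one depending only on $m$.

## 1. Introduction

### The theorem

Fix integers $0<m<n$ and a real number $p>m(m+2)$. Put $\lambda=p-m(m+2)$ and $\alpha=\lambda/p$. Let $\Sigma\subset\mathbb R^n$ be compact and nonempty, and let $\mu=\mathcal H^m|_\Sigma$. Define
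$$
\mathcal K(x_0,\dots,x_{m+1})=\frac{\mathcal H^{m+1}(\operatorname{conv}\{x_0,\dots,x_{m+1}\})}{\operatorname{diam}\{x_0,\dots,x_{m+1}\}^{m+2}},\qquad
\mathcal E_p(\Sigma)=\int\!\cdots\!\int\mathcal K^p\,d\mu(x_{m+1})\cdots d\mu(x_0),
$$
with $\mathcal K=0$ if all the points coincide. All partial integrals are lower semicontinuous by Fatou's lemma, so $\mu$ need not be $\sigma$-finite.

Balls $B(x,r)$ are open, $\omega_m$ is the volume of the unit $m$-ball, and $G(n,m)$ is the set of $m$-dimensional linear subspaces. A *plane* is an $m$-dimensional affine subspace. For a plane $L$, let $\pi_L$ be the orthogonal projection onto the parallel linear subspace. Put $Q_L=I-\pi_L$ and $\angle(L,L')=\|\pi_L-\pi_{L'}\|$.

Both classes of sets in [K1] require constants $A_\Sigma,R_\Sigma>0$ such that
$$
\mu(B(x,r))\ge A_\Sigma r^m\qquad(x\in\Sigma,\ 0<r\le R_\Sigma).\tag{1}
$$

The set $\Sigma$ is **fine** if (1) holds and, for some constant $M>0$, we have $\theta(x,r)\le M\beta(x,r)$ for the same $x$ and $r$. Here, with $d_H$ the Hausdorff distance,
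$$
\beta(x,r)=\frac1r\inf_{P\in G(n,m)}\ \sup_{y\in\Sigma\cap\bar B(x,r)}|Q_P(y-x)|,
$$
$$
\theta(x,r)=\frac1r\inf_{P\in G(n,m)}d_H\big(\Sigma\cap\bar B(x,r),\,(x+P)\cap\bar B(x,r)\big).
$$

For $0<\delta<1$, the set $\Sigma$ is **$\delta$-admissible** if (1) and the following conditions hold.

- Up to a null set, $\Sigma$ is covered by the images of countably many continuous maps $g_i:N_i\to\Sigma$, where the $N_i$ are closed $C^1$ manifolds of dimension $m$.
- There is a dense set $\Sigma^*\subset\Sigma$ of full measure such that each $x\in\Sigma^*$ has a subspace $P_x\in G(n,m)$ and a radius $r_x>0$ with $|Q_{P_x}(y-x)|\le\delta|y-x|$ for all $y\in\Sigma\cap B(x,r_x)$.
- For each $x\in\Sigma^*$, the sphere $S_x=(x+P_x^\perp)\cap\partial B(x,r_x/2)$ links $\Sigma$. This means that for some $i$ the map $N_i\times S_x\to\mathbb S^{n-1}$, $(q,z)\mapsto(g_i(q)-z)/|g_i(q)-z|$, has degree $1$ modulo $2$.

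**Theorem 1** (Kolasiński [K1]). *Let $\Sigma$ be fine or $\delta$-admissible, and let $\mathcal E_p(\Sigma)\le E$ with $0<E<\infty$.*

**(a)** *There are $c,C>0$, depending only on $m$ and $p$, such that the following holds with $R=cE^{-1/\lambda}$. For each $x\in\Sigma$ there are $T_x\in G(n,m)$ and a $1$-Lipschitz $C^1$ map $f:T_x\cap B(0,R)\to T_x^\perp$ with $f(0)=0$, $Df(0)=0$,*
$$
\{y\in\Sigma\cap\bar B(x,3R):|\pi_{T_x}(y-x)|<R\}=x+\operatorname{graph}f,
$$
$$
\|Df(w)-Df(w')\|\le CE^{1/p}|w-w'|^\alpha .
$$
*In particular, $\Sigma$ is an embedded $C^{1,\alpha}$ manifold without boundary.*

**(b)** *If $\Sigma$ is $\delta$-admissible, there is $c'=c'(m,\delta)>0$ such that*
$$
\mu(B(x,r))\ge(1-\delta^2)^{m/2}\omega_m r^m\qquad\text{for all }x\in\Sigma,\ 0<r\le\big((c')^p/E\big)^{1/\lambda}.
$$

### Previous proofs

Results of this type were proved for curves by Strzelecki, Szumańska and von der Mosel [SSM], and for surfaces in $\mathbb R^3$ by Strzelecki and von der Mosel [SM1]. The proof of Theorem 1 in [K1] has five stages:

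1. A perturbation theory for simplices gives $\beta(x,r)\lesssim r^\tau$ for some $\tau<\alpha$.
2. A stopping-time construction with conical caps and isotopies of linked spheres gives (b).
3. A second linking argument gives $\theta\lesssim\beta$ with uniform constants.
4. An argument modelled on David, Kenig and Toro [DKT] gives $C^{1,\tau}$ patches.
5. Slicing and iteration improve $\tau$ to $\alpha$.

Even for fine sets, the uniform constants come from stages 2 and 3. The journal version [K2], which is the simplest complete treatment I know, keeps this scheme. Later work, such as [KSM] and [DV], builds on [K2]. Blatt and Kolasiński [BK] characterize finite energy by fractional Sobolev regularity. This gives another route to the exponent $\alpha$ and shows that it is optimal, but it starts from an embedded $C^1$ manifold.

### What is new

A *half-plane at $x$* is a set $H=x+V+[0,\infty)u$, where $V$ is a linear subspace of dimension $m-1$ and $u\notin V$.

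**Definition.** Let $0<a\le1$ and $x\in\Sigma$. The ball $B(x,r)$ is *$a$-spread* if
$$
\mu\{y\in B(x,r):\operatorname{dist}(y,H)\ge ar\}\ge ar^m\quad\text{for every half-plane $H$ at $x$.}\tag{2}
$$
The set $\Sigma$ is *$a$-spread up to scale $\rho$* if this holds for all $x\in\Sigma$ and $0<r\le\rho$. It is *spread* if that is so for some $a,\rho>0$.

**Theorem 2.** *Conclusion (a) holds for every spread compact set with $\mathcal E_p(\Sigma)\le E$. Its constants do not depend on $a$ or $\rho$.*

Fine sets are spread for elementary reasons (§2), and admissible sets of finite energy are spread too (§4). The new contribution is this reduction and the proof of Theorem 2 in §3. They simplify the known argument in four ways.

- The exponent $\alpha$ appears in the first estimate, so there is no intermediate exponent to improve.
- Two planes are compared using a single point of $\Sigma$. No perturbation theory for simplices or bases is needed.
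- The uniform radius comes from a short doubling argument that does not use (b). For fine sets, no linking or degree theory is used at all.
- For admissible sets, one explicit homotopy replaces stages 2 and 3.

Several ingredients are borrowed ideas. Choosing a plane by averaging the curvature goes back to Léger [L] and Lerman and Whitehouse [LW]. Kolasiński [K3] uses convergence of approximating planes to prove rectifiability of class $C^{1,\alpha}$. The dyadic summation is Campanato's [C]. The nearest-point argument in Lemma 4 is a variant of one in [K1, §3]. The use of linked spheres to obtain large projections comes from [SM2].

Beyond basic analysis, we quote only two standard facts.

**(F1)** For $P,T\in G(n,m)$, one has $\angle(P,T)=\|Q_T\pi_P\|=\|\pi_PQ_T\|$ [A, 8.9(3)].

**(F2)** If $X$ is a compact $C^1$ manifold of dimension $n$ with boundary and $g:X\to\mathbb S^{n-1}$ is continuous, then $g|_{\partial X}$ has degree $0$ modulo $2$ [H, Ch. 5, §1].

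Since $\mathcal E_p(t\Sigma)=t^{-\lambda}\mathcal E_p(\Sigma)$, dilating by $t=E^{1/\lambda}$ reduces both theorems to the case $E=1$. **From now on, $\mathcal E_p(\Sigma)\le1$.**

## 2. Spread sets

We begin with four observations.

**(S1)** *If $B(x,r)$ is $a$-spread, then (2) also holds with $H$ replaced by any affine subspace $W$ of dimension less than $m$.*

Indeed, $W\subset w+V$ for some point $w$ and some subspace $V$ of dimension $m-1$. So $W$ lies in a half-plane at $x$: take $u=w-x$ if $w-x\notin V$, and any $u\notin V$ otherwise.

**(S2)** *If $B(x,r)$ is $a$-spread and $k\ge1$, then $B(x,kr)$ is $k^{-m}a$-spread.*

This is immediate from (2).

**(S3)** *For each half-plane $H$ at $x$ and each $P\in G(n,m)$, there is a unit vector $e\in P$ with $\operatorname{dist}(y,H)\ge\langle y-x,e\rangle$ for all $y$.*

Take a unit vector $e\in P\cap V^\perp$ with $\langle u,e\rangle\le0$. Then $\langle\,\cdot-x,e\rangle\le0$ on $H$.

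**(S4)** *Suppose that $\pi_P\big((\Sigma\cap B(x,r))-x\big)\supset P\cap B(0,\sigma r)$ for some $P\in G(n,m)$ and $\sigma>0$. Then $B(x,r)$ is $a$-spread with $a=a(m,\sigma)$.*

Given $H$, take $e$ from (S3). The points $y\in\Sigma\cap B(x,r)$ with $\langle y-x,e\rangle\ge\sigma r/2$ are at distance at least $\sigma r/2$ from $H$. Their projection contains an $m$-disc of radius $\sigma r/4$, so they have measure at least $\omega_m(\sigma r/4)^m$.

**Lemma 1.** *Every fine set is spread.*

*Proof.* Let $\eta=1/(2M+2)$, $x\in\Sigma$ and $r\le R_\Sigma$, and let $H$ be a half-plane at $x$. Suppose that $\Sigma\cap\bar B(x,r)$ lies within $\eta r$ of $H$. Then $\beta(x,r)\le\eta$, so $\theta(x,r)<1/2$. Hence, for some $P$, every point of $(x+P)\cap\bar B(x,r)$ is within $r/2$ of $\Sigma\cap\bar B(x,r)$. Apply this to $x+re$, with $e$ from (S3). We get a point of $\Sigma\cap\bar B(x,r)$ at distance at least $r/2>\eta r$ from $H$, a contradiction.

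Thus some $y\in\Sigma\cap\bar B(x,r)$ has $\operatorname{dist}(y,H)>\eta r$. The ball $B(y,\eta r/2)$ lies in $B(x,2r)$ and is at distance at least $\eta r/2$ from $H$. By (1), $B(x,2r)$ is $a$-spread with $a=\min\{\eta/4,\ A_\Sigma(\eta/4)^m\}$. ∎

## 3. Proof of Theorem 2

The energy enters only through the next lemma.

**Lemma 2** (one plane per ball). *If $B(x,r)$ is $a$-spread, there is a plane $L$ meeting $B(x,r)$ such that*
$$
\mu\{y\in B(x,2r):\operatorname{dist}(y,L)>tC_1r^{1+\alpha}\}\le r^m/t\qquad\text{for all }t\ge1,\tag{3}
$$
*where $C_1=C_1(m,a)$.*

*Proof.* Let $I_k(x_0,\dots,x_{k-1})$ be the integral of $\mathcal K^p$ over the remaining variables. Then $I_0\le1$ and $I_k=\int I_{k+1}\,d\mu(x_k)$. Choose $x_0,\dots,x_m\in\Sigma\cap B(x,r)$ successively so that
$$
\operatorname{dist}(x_k,\operatorname{aff}\{x_0,\dots,x_{k-1}\})\ge ar,\qquad I_{k+1}(x_0,\dots,x_k)\le(ar^m)^{-(k+1)},
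$$
the first condition being void for $k=0$. This is possible. By (S1), the points satisfying the first condition have measure at least $ar^m$. If they all violated the second, we would have $I_k>(ar^m)^{-k}$.

Let $L=\operatorname{aff}\{x_0,\dots,x_m\}$ and $C_0=(m+1)!\,4^{m+2}a^{-m}$. For $y\in B(x,2r)$, the base-times-height formula gives
$$
\mathcal K(x_0,\dots,x_m,y)\ge\frac{(ar)^m\operatorname{dist}(y,L)}{(m+1)!\,(4r)^{m+2}}=\frac{\operatorname{dist}(y,L)}{C_0r^2}.\tag{4}
$$
Put $C_1=C_0/a$. Since $2p-m(m+1)=(1+\alpha)p+m$ and $p>m+1$,
$$
\int_{B(x,2r)}\operatorname{dist}(y,L)^p\,d\mu(y)\le(C_0r^2)^p(ar^m)^{-(m+1)}\le(C_1r^{1+\alpha})^p\,r^m .
$$
Chebyshev's inequality gives (3), because $t^{-p}\le t^{-1}$. ∎

**Lemma 3** (tangent planes). *Let $\Sigma$ be $a$-spread up to scale $\rho$. There are $\Lambda=\Lambda(m,p,a)$ and subspaces $T_x\in G(n,m)$, $x\in\Sigma$, such that*
$$
|Q_{T_x}(y-x)|\le\Lambda|x-y|^{1+\alpha},\qquad\angle(T_x,T_y)\le\Lambda|x-y|^\alpha\tag{5}
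$$
*whenever $x,y\in\Sigma$ and $|x-y|\le\rho$.*

*Proof.* Constants $C$ depend only on $m,p,a$. Let $L(x,r)$ be the plane from Lemma 2.

*Neighbouring planes.* Let $x,y\in\Sigma$, $|x-y|\le r\le\rho$ and $r/2\le s\le r$. Write $L=L(x,r)$ and $L'=L(y,s)$. We claim that
$$
\gamma:=\angle(L,L')\le Cr^\alpha,\qquad|\operatorname{dist}(y,L)-\operatorname{dist}(y,L')|\le Cr^{1+\alpha}.\tag{6}
$$
Put $t=2^{m+2}/a$ and $h=tC_1r^{1+\alpha}$. Call a point of $\Sigma\cap B(y,s)$ *close* if it is within $h$ of both planes. Since $B(y,s)\subset B(x,2r)$, (3) shows that the other points of $\Sigma\cap B(y,s)$ have measure at most $2r^m/t<as^m$. In particular, close points exist.

Suppose $\gamma>0$. By (F1), there is a unit vector $\nu$ normal to $L'$ with $|\pi_L\nu|=\gamma$. Let $\ell$ be the affine function with gradient $\nu$ that vanishes on $L'$. Its restriction to $L$ has slope $\gamma$, so $W=L\cap\{\ell=0\}$ is an affine subspace of dimension $m-1$. By (S1), some close point $z$ has $\operatorname{dist}(z,W)\ge as$. The point $z'\in L$ nearest to $z$ satisfies $|\ell(z')|\le2h$. Therefore
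$$
as\le|z-z'|+\operatorname{dist}(z',W)\le h+2h/\gamma\le3h/\gamma .
$$
This proves the first bound in (6). For the second, take any close point $z$. The two distances differ from $|Q_L(y-z)|$ and $|Q_{L'}(y-z)|$, respectively, by at most $h$. So they differ from each other by at most $2h+\gamma s$.

*Summation.* Take $y=x$ in (6) and sum over the scales $r,r/2,r/4,\dots$. For all $0<s\le r\le\rho$ we get
$$
\angle(L(x,r),L(x,s))\le Cr^\alpha,\qquad\operatorname{dist}(x,L(x,r))\le\operatorname{dist}(x,L(x,s))+Cr^{1+\alpha}.
$$
Hence the directions of the planes $L(x,s)$ converge to some $T_x\in G(n,m)$ as $s\to0$. Since $\operatorname{dist}(x,L(x,s))<s$, it follows that
$$
\angle(L(x,r),T_x)\le Cr^\alpha,\qquad\operatorname{dist}(x,L(x,r))\le Cr^{1+\alpha}.\tag{7}
$$
Now let $r=s=|x-y|>0$. By (6), and by (7) at $x$ and at $y$, we have $\angle(T_x,T_y)\le Cr^\alpha$, and both $x$ and $y$ lie within $Cr^{1+\alpha}$ of $L(x,r)$. Thus $|Q_{L(x,r)}(y-x)|\le Cr^{1+\alpha}$. By (7), we may replace $L(x,r)$ by $T_x$ in this bound. ∎

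**Lemma 4** (graphs). *In the setting of Lemma 3, let $0<6r\le\rho$ and $\Lambda(6r)^\alpha\le1/4$. Then the graph description in Theorem 1(a) holds with radius $r$ and Hölder constant $8\Lambda$. Moreover, $\Sigma$ is $a_0$-spread up to scale $r$, where $a_0$ depends only on $m$.*

*Proof.* Take $x=0$, write $\pi_y,Q_y$ for $\pi_{T_y},Q_{T_y}$, and let $X=\Sigma\cap\bar B(0,3r)$. By (5), $\angle(T_0,T_y)\le1/4$ for $y\in X$.

*Injectivity.* For $y,z\in X$, (5) gives
$$
|Q_0(z-y)|\le|Q_y(z-y)|+\tfrac14|z-y|\le\tfrac12|z-y| .
$$
Hence $|\pi_0(z-y)|\ge\frac34|z-y|$. So $X$ is the graph of a $1$-Lipschitz map $f:\pi_0(X)\to T_0^\perp$ with $f(0)=0$.

*No holes.* Let $w\in T_0$ with $|w|<r$. Choose $y\in X$ minimizing the length of $u=w-\pi_0y$. Comparison with $0\in X$ gives $|u|\le|w|$. Thus $|\pi_0y|<2r$ and $|y|<3r$. All $z\in\Sigma$ near $y$ therefore lie in $X$ and satisfy $|u-\pi_0(z-y)|\ge|u|$. Squaring gives
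$$
2\langle u,z-y\rangle\le|z-y|^2 .
$$
By (5), $|Q_y(z-y)|=o(|z-y|)$, so also $\langle\pi_yu,z-y\rangle\le o(|z-y|)$ as $z\to y$ in $\Sigma$.

If $u\ne0$, then $\pi_yu\ne0$, and
$$
H=y+\{v\in T_y:\langle\pi_yu,v\rangle\le0\}
$$
is a half-plane at $y$ with $\operatorname{dist}(z,H)=o(|z-y|)$. This contradicts (2) for small balls centred at $y$. So $u=0$, and $f$ is defined on all of $T_0\cap B(0,r)$.

*The derivative.* For $y\in X$, the map $\pi_0:T_y\to T_0$ has an inverse $J_y$ with $\|J_y\|\le2$. Also, $|v|\le2|Q_yv|$ for $v\in T_0^\perp$. Let $y=w+f(w)$ and $z=w'+f(w')$, so that $|z-y|\le2|w'-w|$. The vector $z-y-J_y(w'-w)$ lies in $T_0^\perp$, and hence
$$
|z-y-J_y(w'-w)|\le2|Q_y(z-y)|=O(|w'-w|^{1+\alpha}).
$$
Thus $Df(w)=J_y-I$, and in particular $Df(0)=0$. For a unit vector $e\in T_0$, the vector $(J_z-J_y)e$ also lies in $T_0^\perp$. Therefore
$$
|(J_z-J_y)e|\le2|Q_yJ_ze|\le4\angle(T_y,T_z)\le8\Lambda|w-w'|^\alpha .
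$$

Finally, if $s\le r$ and $|w|<s/2$, then $w+f(w)\in B(0,s)$. So (S4) applies with $\sigma=1/2$ and gives the last assertion. ∎

**Proof of Theorem 2.** Put $a_1=12^{-m}a_0$ and $\Lambda_1=\Lambda(m,p,a_1)$. Define $R$ by $\Lambda_1(12R)^\alpha=1/4$. These numbers depend only on $m$ and $p$.

Lemma 4, applied with the given constants of $\Sigma$, shows that $\Sigma$ is $a_0$-spread up to scale $2^{-k}R$ for some integer $k\ge1$.

Suppose that $\Sigma$ is $a_0$-spread up to a scale $\rho\le R$. By (S2), it is $a_1$-spread up to scale $12\rho$. Lemma 4 with $r=2\rho$ then gives graph patches of radius $2\rho$ and Hölder constant $8\Lambda_1$. It also shows that $\Sigma$ is $a_0$-spread up to scale $2\rho$.

After $k$ such steps we have patches of radius $R$ and Hölder constant $8\Lambda_1$. ∎

Together with Lemma 1, this proves Theorem 1 for fine sets.

## 4. Admissible sets

Let $\Sigma$ be $\delta$-admissible. Call a sphere in $\mathbb R^n\setminus\Sigma$ *essential* if it cannot be contracted to a point in $\mathbb R^n\setminus\Sigma$. Two properties follow at once from the definition.

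- The flat disc bounded by an essential round sphere meets $\Sigma$.
- If an essential sphere can be deformed, within $\mathbb R^n\setminus\Sigma$, into another sphere in $\mathbb R^n\setminus\Sigma$, then the second sphere is essential.

Each $S_x$, $x\in\Sigma^*$, is essential. Otherwise its inclusion would extend to a continuous map from the disc $D$ bounded by $S_x$ into $\mathbb R^n\setminus\Sigma$. The map $N_i\times S_x\to\mathbb S^{n-1}$ would then extend to $N_i\times D$, contradicting (F2). This includes the case $n-m=1$, in which $S_x$ is a pair of points.

Put $b=\frac12\sqrt{1-\delta^2}$ and $S(P,r)=P^\perp\cap\partial B(0,r)$. For $x\in\Sigma$, say that $(x,r)$ is *linked* if, for some $P\in G(n,m)$, the sphere $x+S(P,r)$ is essential and is at distance at least $br$ from $\Sigma$.

In that case the translates of this sphere by vectors shorter than $br$ are essential, so their discs meet $\Sigma$. Hence
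$$
\pi_P\big((\Sigma\cap B(x,\tfrac32r))-x\big)\supset P\cap B(0,br).\tag{8}
$$
By (S4), the ball $B(x,2r)$ is then $a_2$-spread, with $a_2=a_2(m,\delta)$.

**Lemma 5.** *If $x\in\Sigma^*$ and $0<r\le r_x/2$, then $(x,r)$ is linked.*

*Proof.* Take $x=0$ and $v\in S(P_x,r)$. For $y\in\Sigma\cap B(0,r_x)$,
$$
|v-y|^2\ge r^2-2\delta r|y|+|y|^2\ge(1-\delta^2)r^2 .
$$
All other $y\in\Sigma$ satisfy $|v-y|\ge r$. This gives the distance bound. It also shows that $S_x$ shrinks to $S(P_x,r)$ without meeting $\Sigma$. ∎

**Lemma 6** (doubling a linked sphere). *For each $A>0$ there is $\kappa=\kappa(m,\delta,A)>0$ with the following property. Suppose that $(x,r)$ is linked, that $r^\alpha\le\kappa$, and that $\mu(B(z,s))\ge As^m$ for all $z\in\Sigma$ and $s\le r$. Then $(x,2r)$ is linked, and*
$$
\mu(B(x,r))\ge(1-\delta^2)^{m/2}\omega_mr^m .
$$

*Proof.* Take $x=0$, let $P$ be the subspace for which $(0,r)$ is linked, and put $\varepsilon=\min\{b/5,\delta\}$.

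*Flatness.* Let $L$ be the plane given by Lemma 2 for the $a_2$-spread ball $B(0,2r)$, and let $T\in G(n,m)$ be parallel to $L$. Fix $t\ge1$ with $2^m/t<A(\varepsilon/4)^m$, and set $\kappa=\varepsilon/(16tC_1)$, where $C_1=C_1(m,a_2)$. By (3), the points of $B(0,4r)$ farther than $\varepsilon r/4$ from $L$ have $\mu$-measure less than $A(\varepsilon r/4)^m$.

For each $y\in\Sigma\cap B(0,3r)$, the ball $B(y,\varepsilon r/4)$ therefore contains a point within $\varepsilon r/4$ of $L$. So $\operatorname{dist}(y,L)\le\varepsilon r/2$. This applies also to $y=0$, and hence
$$
|Q_Ty|\le\varepsilon r\qquad(y\in\Sigma\cap B(0,3r)).\tag{9}
$$

*Transversality.* Let $e\in P$ be a unit vector. By (8), some $y\in\Sigma\cap B(0,2r)$ has $\langle y,e\rangle=\frac45br$. By (9),
$$
\tfrac45br=\langle y,\pi_Te\rangle+\langle Q_Ty,e\rangle\le2r|\pi_Te|+\tfrac15br,
$$
so $|\pi_Te|\ge b/4$. By (F1), $\angle(P,T)^2\le1-b^2/16$. Since $|\pi_Tv|\le\angle(P,T)|v|$ for $v\in P^\perp$, we obtain
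$$
|Q_Tv|\ge br/4>\varepsilon r\qquad(v\in S(P,r)).
$$

*The homotopy.* Move each $v\in S(P,r)$ along a straight line to $Q_Tv$, and then radially to $2r\,Q_Tv/|Q_Tv|\in S(T,2r)$. This motion stays in $\bar B(0,2r)$ and at distance greater than $\varepsilon r$ from $T$. By (9), it misses $\Sigma$. Again by (9), the sphere $S(T,2r)$ is at distance at least $r\ge2br$ from $\Sigma$. Hence $(0,2r)$ is linked, with subspace $T$.

*The measure.* Apply (8) to $(0,2r)$ and $T$. Each $w\in T$ with $|w|<2br=\sqrt{1-\delta^2}\,r$ equals $\pi_Ty$ for some $y\in\Sigma\cap B(0,3r)$. By (9), $|y|^2\le|w|^2+\delta^2r^2<r^2$. So the projection of $\Sigma\cap B(0,r)$ contains an $m$-disc of radius $\sqrt{1-\delta^2}\,r$. ∎

**Proof of Theorem 1 for admissible sets.** Call $\rho>0$ *good* if $(x,r)$ is linked for all $x\in\Sigma^*$ and $r\le\rho$. The number
$$
\rho_0=\min\{R_\Sigma,\ \kappa(m,\delta,A_\Sigma)^{1/\alpha}\}
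$$
is good. Indeed, given $x\in\Sigma^*$ and $r\le\rho_0$, Lemma 5 shows that $(x,2^{-k}r)$ is linked for large $k$. Now apply Lemma 6 $k$ times.

If $\rho$ is good, then $\Sigma$ is $a_3$-spread up to scale $\rho$, where $a_3=4^{-m}a_2$. To see this, let $x\in\Sigma$ and $r\le\rho$, and let $H$ be a half-plane at $x$. Choose $x'\in\Sigma^*$ with $|x-x'|\le a_2r/4$. The ball $B(x',r/2)\subset B(x,r)$ is $a_2$-spread. Apply (2) in this ball to $H+x'-x$. We get a set of measure at least $a_2(r/2)^m$ at distance at least $a_2r/4$ from $H$, as required.

Thus $\Sigma$ is spread, and Theorem 2 gives (a).

For (b), put $c'=\kappa(m,\delta,a_3)$. If $\rho$ is good, we have just shown that the mass hypothesis of Lemma 6 holds with $A=a_3$ for all $r\le\rho$. If also $\rho^\alpha\le c'$, then that lemma shows that $2\rho$ is good. Hence $(c')^{1/\alpha}$ is good. Lemma 6 now gives the bound in (b) for $x\in\Sigma^*$ and $r\le(c')^{1/\alpha}=(c')^{p/\lambda}$. The bound extends to every $x\in\Sigma$, because $\Sigma^*$ is dense and $B(x,r)\supset B(x',r-|x-x'|)$. ∎

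## 5. The intermediate energies

The journal version [K2] also treats, for $1\le l\le m+1$ and $p>ml$, the energies
$$
\mathcal E_p^l(\Sigma)=\int\!\cdots\!\int\sup_{x_l,\dots,x_{m+1}\in\Sigma}\mathcal K(x_0,\dots,x_{m+1})^p\,d\mu(x_{l-1})\cdots d\mu(x_0).
$$
Theorems 1 and 2 hold for these as well, with $\lambda=p-ml$, $\alpha=\lambda/p$, and constants that may also depend on $l$.

Only the proof of Lemma 2 changes. Choose $x_0,\dots,x_{l-1}$ as there, and choose any remaining points up to $x_m$ subject only to the distance condition. Then $\mathcal K(x_0,\dots,x_m,y)^p\le(ar^m)^{-l}$ for every $y\in\Sigma$. By (4), $\operatorname{dist}(y,L)\le C_1r^{1+\alpha}$ on $\Sigma\cap B(x,2r)$, which implies (3).
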